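\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Al}{\mathfrak A}
\newcommand{\Ri}{\mathfrak R}
\newcommand{\Fo}{\mathfrak F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\HY}{\mathsf H}
\newcommand{\HB}{\mathsf B}
\newcommand{\HO}{\mathsf O}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bk}{\boldsymbol m}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cyc}{\sum_{\rm cyc}}

\begin{document}

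\title{\Large\bf Electric Charge in a Light Cone:\\ Gauss's Law, Sectors and Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Buchholz and Roberts proposed to analyze the electric charge by restricting the observables to a future light cone. Their criterion requires morphisms creating the same charge in different directions to be intertwined by unitaries from the algebra of that cone. It is shown that this requirement conflicts with Gauss's law: under a mild infrared condition on the two-point function of the electromagnetic field, the charges satisfying it carry no electric flux. The criterion is then widened to admit intertwiners which shift the radiation emitted in the past of the cone. The resulting simple charges form an Abelian group. Although the usual statistics operator is no longer defined, each of them is intrinsically of Bose or of Fermi type, and conjugate charges have the same statistics. The group carries a canonical antisymmetric integer-valued form, which governs the statistics of composite charges by the rule known for dyons. A Lorentz covariant model obeying Gauss's law satisfies the new criterion with either statistics.
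\end{abstract}

\section{Introduction}

In local quantum physics the statistics of a charge is a property of the observables. For charges localized in bounded regions \cite{DHR} and for massive particles \cite{BF} it can be derived from them, together with the laws of composition and conjugation. The electric charge has resisted such a treatment. By Gauss's law it comes with a flux extending to infinity, and the angular distribution of this flux is superselected \cite{FMS,Bu82}. A charge whose flux points in one direction cannot be transported to one whose flux points in another. So the operators from which statistics is computed are missing, cf.\ \cite{Fr,BDMRS}.

Buchholz and Roberts \cite{BR} proposed a way out. They restrict the observables to a future light cone $V$, where states of equal charge but different flux should be normal relative to each other \cite{Bu82}. A charge is created by a morphism $\sigma:\Al(V)\to\Ri(V)$ of the observable algebra into its weak closure in the vacuum representation, localized in a hypercone. They assume that the morphisms belonging to different hypercones are intertwined by unitaries \emph{in} $\Ri(V)$, and derive composition, conjugation and statistics. This framework has since served as a setting for Compton scattering \cite{AD}, has a cohomological counterpart covering parastatistics \cite{CRV}, and is presented in the review \cite{DD} as an approach to Quantum Electrodynamics. Normality in light cones has been confirmed in models \cite{CD,BCRV}.

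Normality, however, only says that the morphisms differ by an automorphism of $\Ri(V)$. That this automorphism is inner is a further hypothesis. We show that it fails for the electric charge, and we develop a theory of statistics which does without it. There are three steps.

\medskip\noindent
(a) Consider the electric flux through part of a large sphere close to the boundary of $V$. Its fluctuations diverge with the radius. But on the vacuum it acts, in the limit, like a free photon field localized in the \emph{backward} light cone. By Huygens' principle no operation in $V$ can then change this flux. A unitary in $\Ri(V)$ which moved an electric charge from one hypercone to another would do just that. Hence the charges of \cite{BR} are electrically neutral (Theorem~\ref{nogo}). The proof uses the two-point function of the field, and needs neither covariance nor simplicity of the morphisms, nor duality.

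Arguments playing Gauss's law against localization go back to \cite{Sw,BF79,Bu86}. They concern spacelike infinity, which the restriction to $V$ was designed to avoid. Moving infrared singular terms into the backward cone is a device from \cite{CD,BCRV}, where it proves normality. The classical counterpart of our obstruction is the memory effect \cite{BG}.

\medskip\noindent
(b) The proof also shows what an intertwiner has to do. It must act on the radiation emitted in the past of $V$, which carries off the difference of the two fluxes. Infrared radiation is expected to be coherent \cite{FMS}. We therefore admit intertwiners which shift this radiation by a classical field. The essential property of such shifts is that they commute. This suffices to define composition and conjugation.

\medskip\noindent
(c) The usual statistics operator can be written as the group commutator of two intertwiners moving a charge from one region to two others \cite{BR}; the lattice version is the hopping algebra of Levin and Wen \cite{LW}. For the new intertwiners this commutator is a phase which depends on the choices made. Even intertwiners localized in spacelike separated regions commute only up to a phase. We show that the latter phases have canonical real logarithms. With four charges placed at the vertices of an ideal tetrahedron, these logarithms remove the ambiguity of the commutator and leave an intrinsic sign $\varepsilon$. They also yield an antisymmetric integer-valued form $\nu$ on the group of charges, and
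$$
\varepsilon(\gamma+\gamma')=\varepsilon(\gamma)\,\varepsilon(\gamma')\,(-1)^{\nu(\gamma,\gamma')}
$$
(Theorem~\ref{main}). This has the form of the rule for the statistics of dyons, known from quantum mechanics and from functional integrals \cite{Go,LM}, with $\nu$ in place of the Dirac--Zwanziger pairing \cite{Zw}. Here it follows from locality, and the sign has no counterpart in \cite{DHR,BF,BR}. On the charges of \cite{BR}, $\nu$ vanishes and $\varepsilon$ is their statistics parameter.

\medskip
Since Quantum Electrodynamics has not been constructed, the new criterion cannot be verified there. We verify it in a kinematical model, which shows that it is compatible with Gauss's law.

Section~2 fixes the setting. The obstruction is proved in Sect.~3. Section~4 introduces the new criterion and the group of charges, and Sect.~5 treats statistics. Open questions are collected in the conclusions, and the model is given in the appendix.

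\section{Nets, hypercones and discs}

Let $V=\{x:x_0>|\bx|\}$ and fix a hyperboloid $\HY=\{y\in V:y^2=\tau^2\}$. The map $y\mapsto\by/y_0$ identifies $\HY$ with the open unit ball. The Lorentz group acts on the boundary $S^2$ by M\"obius transformations. A hypercone $\cC$ is the causal completion in $V$ of a subset of $\HY$ whose image is an open pointed convex cone with elliptical base. The closure of this cone meets $S^2$ in the set of \emph{directions} of $\cC$. The spacelike complement of $X$ in $V$ is denoted by $X^c$.

We use the vacuum setting of \cite[Sects.~2, 3]{BR}. There is a local net of von Neumann algebras $\Al(\cO)$ on a Hilbert space $\cH$, indexed by the relatively compact double cones in $V$. It is covariant under a continuous positive energy representation $U$ of the Poincar\'e group, and we put $\alpha_\Lambda=\Ad U(\Lambda)$. The vacuum $\Omega$ is the unique translation invariant vector, it is cyclic for each $\Al(\cO)$, and it defines the state $\omega_0$. The C*-algebra generated by the $\Al(\cO)$, $\cO\subset X$, is $\Al(X)$ and its weak closure is $\Ri(X)$. The algebra $\Ri(V)$ is a factor. A \emph{morphism} is a unital *-homomorphism $\Al(V)\to\Ri(V)$.

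From Sect.~4 on it is convenient to replace hypercones by half-spaces. A \emph{disc} $D$ is the intersection of $S^2$ with an open half-space whose boundary meets the open ball. The complementary open disc is $D'$. Two discs are \emph{separated} if their closures are disjoint. Let $\cW(D)$ be the causal completion of the part of $\HY$ lying in the half-space. Let $\Al(D)$ be generated by the $\Al(\cO)$ with $\overline{\cO}\subset\cW(D)$, and let $\Ri(D)$ be its weak closure. Every hypercone contains some $\cW(D)$ and vice versa. Any given double cone has its closure in $\cW(D)$ once $D'$ is small enough.

We need two properties of the vacuum:
\begin{gather}
\Ri(D')'\,\Omega\subset\overline{\Ri(D)\Omega}\,,\label{rs}\\
U(\Lambda)\to|\Omega\rangle\langle\Omega|\quad\text{weakly as }\Lambda\to\infty\text{ in the Lorentz group.}\label{mix}
\end{gather}
The first holds by cyclicity. The second follows from the Howe--Moore theorem \cite{HM}, by which the matrix elements of a unitary representation of the Lorentz group without invariant vectors vanish at infinity. Indeed, a Lorentz invariant vector has a finite invariant momentum distribution, so it is a multiple of $\Omega$.

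In Sects.~4 and 5 we also assume that two half-spaces covering the Cauchy surface $\HY$ generate all observables:
\begin{equation}\label{add}
\Ri(D_1)\vee\Ri(D_2)=\Ri(V)\quad\text{if}\quad D_1\cup D_2=S^2 .
\end{equation}
This weak form of the time slice property takes the place of the hypercone duality assumed in \cite{BR}. Duality enters only when we compare results in Proposition~\ref{compare}.

\section{Gauss's law}

In this section we assume that the theory contains an electromagnetic field. It is a hermitian Wightman field $F$ on $\cH$, covariant under $U$. For real test functions $f$ with compact support in $V$, the operator $F(f)$ is essentially selfadjoint on the Wightman domain, and $e^{iF(f)}\in\Al(\cO_1)\vee\dots\vee\Al(\cO_k)$ whenever these double cones cover the support of $f$. Gauss's law identifies the divergence of the electric field $E$ with the charge density.

The two-point function has the K\"all\'en--Lehmann form appropriate to a field obeying the homogeneous Maxwell equations. For a real vector-valued test function $e$,
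\begin{equation}\label{kl}
\|E(e)\Omega\|^2=\int\! d\rho(s)\int\!\frac{d^3\bp}{2p_0}\,\Big(s\,|\widehat e(p)|^2+|\widehat{\curl e}\,(p)|^2\Big),\qquad p_0=\sqrt{\bp^2+s}\,,
\end{equation}
where $\widehat e(p)=\int d^4x\,e^{ipx}e(x)$ and $\rho$ is a polynomially bounded measure on $[0,\infty)$. Photons correspond to an atom at $0$, on which we impose no restriction. We assume
\begin{equation}\label{ir}
\rho\big((0,s]\big)=O(s^\kappa)\quad\text{as }s\to0,\quad\text{for some }\kappa>1 .
\end{equation}
The role of this condition is to exclude massless carriers of charge, which could escape observation in $V$. In Quantum Electrodynamics the continuous spectrum starts with three-photon states, and power counting gives $\kappa=4$.

Write $x=(t,r\bn)$ with $\bn\in S^2$, and $u=t-r$, $v=t+r$. Fix a smooth function $a\ge0$ with support in $(1,2)$ and integral $1$, and let $\epsilon_n=2^{-n}$, $R_n=2^{n^2}$. For a smooth real function $\varphi$ on $S^2$ put
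$$
e_n(x)=\frac{2}{\epsilon_nR_n}\,a(u/\epsilon_n)\,a(v/R_n)\,\varphi(\bn)\,\bn\,,\qquad
\Phi_N(\varphi)=\frac1N\sum_{n=N+1}^{2N}E(e_n)\,.
$$
As $d^4x=\frac12r^2du\,dv\,d\bn$, the operator $\Phi_N(\varphi)$ is an average of the fluxes $\int d\bn\,\varphi(\bn)\,r^2\,\bn E(t,r\bn)$ through spheres in $V$. By Gauss's law,
$$
Q_N=\Phi_N(1)
$$
is an average of the charges contained in balls which fill the cross section of $V$ at late times, up to a layer of vanishing thickness. These operators measure the electric charge in $V$.

\begin{lemma}\label{geo}
Let $\cO\subset V$ be a double cone and let $\cC$ be a hypercone whose directions do not meet the support of $\varphi$. For large $n$, the support of $e_n$ lies in $\cO^c\cap\cC^c$.
\end{lemma}

\begin{proof}
Let $y$ range over $\overline\cO$ and the base of $\cC$ in $\HY$. Then $y^2$ is bounded, and $y_0-\bn\by\ge c>0$ for $\bn$ in the support of $\varphi$. For $x$ in the support of $e_n$,
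$$
(x-y)^2=uv+y^2-2uy_0-2r(y_0-\bn\by)\le4\epsilon_nR_n+y^2-c\,(R_n-2\epsilon_n).
$$
This tends to $-\infty$ uniformly in $y$.
\end{proof}

Let $P_0$ be the spectral projection onto mass zero. The next two lemmas treat the massive and the massless part of the flux. In their proofs we drop the index of $\epsilon_n$ and $R_n$.

\begin{lemma}\label{massive}
$\|(1-P_0)\,\Phi_N(\varphi)\Omega\|\to0$ and $\|Q_N\Omega\|\to0$.
\end{lemma}

\begin{proof}
Call a sequence of functions $f$ \emph{regular} if $f(x)=S(u/\epsilon,v/R,\bn,\epsilon/R)$, where $S$ is a fixed smooth function on $(1,2)^2\times S^2\times[0,\frac14]$ with compact support. Since $R/r$ is a smooth function of these variables, the components of $\epsilon R\,e_n$ and of $\epsilon R^2\curl e_n$ are regular. From
$$
\square=4\partial_u\partial_v-\tfrac2r(\partial_v-\partial_u)-r^{-2}\Delta_{S^2}
$$
we see that $\epsilon R\,\square f$ is regular whenever $f$ is.

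A regular $f$ is uniformly bounded. At fixed time $t$, its restriction $f_t$ is supported in a shell of thickness $\epsilon$ and radius of order $R$. For $\bx$ in this shell,
$$
\int_{\rm shell}\frac{d^3\by}{|\bx-\by|^2}=2\pi\int dr'\,\frac{r'}r\log\frac{r+r'}{|r-r'|}\le C\epsilon\log(R/\epsilon).
$$
The Fourier transform of $|\bp|^{-1}$ is a multiple of $|\bx|^{-2}$, so
$\int d^3\bp\,|\bp|^{-1}|\widehat{f_t}(\bp)|^2\le CR^2\epsilon^2\log(R/\epsilon)$. The time $t$ ranges over an interval of length at most $R$, and $p_0\ge|\bp|$. Minkowski's inequality therefore bounds $\int d^3\bp\,p_0^{-1}|\widehat f(p)|^2$ by $CR^4\epsilon^2\log(R/\epsilon)$, uniformly in $s$. Applying this to $(1-\epsilon R\,\square)^kf$ gives
$$
\int\frac{d^3\bp}{2p_0}\,|\widehat f(p)|^2\le C_k\,R^4\epsilon^2\log(R/\epsilon)\,(1+\epsilon Rs)^{-2k}.
$$
Hence the inner integral in \eqref{kl}, for $e=e_n$, is at most
$$
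C_k\,(sR^2+1)\log(R/\epsilon)\,(1+\epsilon Rs)^{-2k}\le C_k\,(R/\epsilon)\log(R/\epsilon)\,(1+\epsilon Rs)^{1-2k}.
$$
For large $k$, condition \eqref{ir} and the polynomial bound on $\rho$ imply $\int_{s>0}d\rho(s)(1+\epsilon Rs)^{1-2k}\le C(\epsilon R)^{-\kappa}$. Thus
$$
\|(1-P_0)E(e_n)\Omega\|^2\le C\,R^{1-\kappa}\epsilon^{-1-\kappa}\log(R/\epsilon)\to0 .
$$
This proves the first statement. For $\varphi=1$ we have $\curl e_n=0$, so $P_0Q_N\Omega=0$ and the second follows.
\end{proof}

Define $\Phi_N^-(\varphi)$ like $\Phi_N(\varphi)$, with the reflected functions $e_n^-(x)=e_n(-x)$ in place of $e_n$. It is localized in the backward cone $-V$.

\begin{lemma}\label{massless}
$\|P_0\,(\Phi_N(\varphi)-\Phi_N^-(\varphi))\,\Omega\|^2\le C/N$.
\end{lemma}

\begin{proof}
Let $w_n=\curl e_n$. It arises from $e_n$ by replacing $\varphi(\bn)\bn$ with $\psi(\bn)/r$, where $\psi=\nabla_{S^2}\varphi\times\bn$. The curl of $e_n-e_n^-$ is $w_n(x)+w_n(-x)$, with Fourier transform $2\,{\rm Re}\,\widehat w_n$.

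Let $p=k(1,\bk)$ with $k>0$, $\bk\in S^2$. Let $\Psi(c)$ be the integral of $\psi$ over the azimuthal angle on the circle $\bk\bn=c$. By the divergence theorem, $(1-c^2)\Psi'(c)$ is, up to a sign, the integral of $\Delta_{S^2}\psi$ over either cap bounded by this circle. So $\Psi$ and $\Psi'$ are bounded, uniformly in $\bk$. Put $A(z)=\int dz'\,a(z')e^{izz'}$. We have $px=k\,(\frac{1+c}2u+\frac{1-c}2v)$, and an integration by parts in $c$ yields
$$
-ik\,\widehat w_n(p)=\Psi(1)A(\epsilon k)-\Psi(-1)A(Rk)-\int_{-1}^1\!dc\,\Psi'(c)\,A\big(\tfrac{1+c}2\epsilon k\big)\,A\big(\tfrac{1-c}2Rk\big).
$$
Now $|{\rm Im}\,A(z)|\le2z$ and $|A(z)|\le\min(1,Cz^{-2})$. So the integral has imaginary part $O(Rk)$ and modulus $O(1/Rk)$. With $h(z)=\min(z,1/z)$ we obtain
$$
k\,|{\rm Re}\,\widehat w_n(p)|\le C\,\big(h(\epsilon_nk)+h(R_nk)\big).
$$
Let $H_N(k)$ be the average of the right hand side over $N<n\le2N$. Since $\sum_{j\in\mathbb Z}h(2^jk)\le4$, we have $H_N\le C/N$. Moreover $\int H_N\,dk/k\le C$. By \eqref{kl}, the squared norm in question is at most $C\int H_N^2\,dk/k\le C/N$.
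\end{proof}

We can now show that operations in $V$ do not affect the flux. For $Y\in\mathcal B(\cH)$ put
$$
\Delta_N(Y)=(Y^*\Omega,\Phi_N(\varphi)\Omega)+(\Phi_N(1-\varphi)\Omega,Y\Omega).
$$

\begin{proposition}\label{rigid}
There are $\delta_N\to0$ such that $|\Delta_N(Y)|\le\delta_N\|Y\|$ for all $Y\in\Ri(V)$.
\end{proposition}

\begin{proof}
Let $\xi_N=P_0\Phi_N^-(\varphi)\Omega$. Since $\Phi_N(1-\varphi)\Omega=Q_N\Omega-\Phi_N(\varphi)\Omega$, the two lemmas give
\begin{equation}\label{past}
\big|\Delta_N(Y)-(Y^*\Omega,\xi_N)+(\xi_N,Y\Omega)\big|\le\delta_N\|Y\|,\qquad Y\in\mathcal B(\cH),
\end{equation}
with $\delta_N\to0$. It remains to see that $(Y^*\Omega,\xi_N)=(\xi_N,Y\Omega)$ for $Y\in\Ri(V)$. This is Huygens' principle \cite{Bu77}, and we recall the argument. For $Y\in\Al(\cO)$, the commutator function
$$
x\mapsto(Y^*\Omega,U(x)\Phi^-_N(\varphi)\Omega)-(U(x)\Phi_N^-(\varphi)\Omega,Y\Omega)
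$$
vanishes in the spacelike complement, in Minkowski space, of a double cone with closure in $V$. By the Jost--Lehmann--Dyson representation, this property persists when the function is restricted to any part of the mass spectrum \cite{AHR}. The part of mass zero solves the wave equation. It therefore also vanishes at the points timelike to the double cone, in particular at $x=0$. The identity extends to $\Ri(V)$ by weak continuity.
\end{proof}

Suppose that a morphism $\sigma$ is implemented on each local algebra by a unitary on $\cH$. Then it acts on the smeared fields by conjugation with these unitaries, so $\sigma(Q_N)$ is a well defined selfadjoint operator. If $\sigma$ creates the electric charge $q$, then $\sigma(Q_N)$ should tend to $q$. Likewise, the product of the exponentials $e^{it\Phi}$ of two complementary fluxes should tend to $e^{itq}$. The following theorem gives $q=0$ in both senses.

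\begin{theorem}\label{nogo}
Assume \eqref{ir}. Let $\cC,\cC_1$ be hypercones with disjoint sets of directions. Let $\sigma,\sigma_1$ be morphisms, unitarily implemented on each local algebra, which act trivially on $\Al(\cC^c)$ and $\Al(\cC_1^c)$, respectively. Suppose that $\sigma=\Ad W\circ\sigma_1$ for a unitary $W\in\Ri(V)$.
\begin{enumerate}
\item[(i)] If $\varphi=0$ near the directions of $\cC$ and $\varphi=1$ near those of $\cC_1$, then for all real $t$
$$
\sigma\big(e^{it\Phi_N(1-\varphi)}\,e^{it\Phi_N(\varphi)}\big)\to1\quad\text{strongly.}
$$
\item[(ii)] If the second moments of the $Q_N$ in the state $\omega_0\circ\sigma$ are bounded, then $\sigma(Q_N)\Omega\to0$ weakly. In particular, the electric charge $\lim_N\omega_0\circ\sigma(Q_N)$ is zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\varphi$ as in (i), and let $\Phi,\Phi'$ be the selfadjoint closures of $\Phi_N(\varphi),\Phi_N(1-\varphi)$. Let $B$ be a local observable and put $X=WB\in\Ri(V)$. The vectors $X\Omega$ are dense in $\cH$. For large $N$, Lemma~\ref{geo} and the local normality of the morphisms show that $B$ commutes with $\Phi$ and $\Phi'$, and that
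$$
\sigma(\Phi)=\Phi,\qquad\sigma(\Phi')=W\sigma_1(\Phi')W^*=W\Phi'W^* .
$$

(i) The operator in question is $Z_N=We^{it\Phi'}W^*e^{it\Phi}$. Hence $(X\Omega,Z_N\Omega)=\omega_0(Y_t)$, where $Y_t=e^{it\Phi'}X^*e^{it\Phi}\in\Ri(V)$. The derivative of $\omega_0(Y_t)$ is $i\Delta_N(Y_t)$. By Proposition~\ref{rigid},
$$
|(X\Omega,Z_N\Omega)-(X\Omega,\Omega)|\le|t|\,\delta_N\|B\| .
$$
So the unit vectors $Z_N\Omega$ converge to $\Omega$ weakly, hence in norm. For local $A$, the operator $Z_N$ eventually commutes with $\sigma(A)$. As $\sigma(\Al(V))\Omega\supset\Al(\cC^c)\Omega$ is dense, $Z_N\to1$ strongly.

(ii) The vector $\Omega$ lies in the domains of $\sigma(Q_N)$ and of $\sigma(\Phi)$. The difference of these operators agrees with $\sigma(\Phi')$ on a core of the latter. So $\Omega$ lies in the domain of $\sigma(\Phi')$ too, and $\sigma(Q_N)\Omega=\Phi\Omega+\sigma(\Phi')\Omega$. Since $\sigma(\Phi')X\Omega=X\Phi'\Omega$, we get
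\begin{equation}\label{charge}
(X\Omega,\sigma(Q_N)\Omega)=(X\Omega,\Phi\Omega)+(\Phi'\Omega,X^*\Omega)=\Delta_N(X^*).
\end{equation}
This tends to zero by Proposition~\ref{rigid}, and the sequence $\sigma(Q_N)\Omega$ is bounded.
\end{proof}

\noindent\textbf{Remark.} Conditions (a) and (c) of the criterion in \cite[Sect.~4]{BR} supply the hypotheses of the theorem for every morphism considered there. Local implementability follows by moving the charge into the complement of the given double cone. Covariance in the sense of \cite[Sect.~5]{BR} has the same effect: it makes $\sigma$ equivalent within $\Ri(V)$ to its Lorentz transforms, some of which point in disjoint directions. So neither the statistics operators nor the Poincar\'e representations of \cite{BR} are available for the electric charge.

\section{Charges and morphisms}

Relations \eqref{past} and \eqref{charge} hold for any unitary intertwiner $W$ on $\cH$. If $\sigma(Q_N)\Omega\to q\Omega$, they give
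$$
(X\Omega,\xi_N)-(\xi_N,X^*\Omega)\to q\,(X\Omega,\Omega).
$$
This is the behaviour of an operator which shifts the radiation field in $-V$ by a multiple of the identity. We enlarge the class of intertwiners accordingly. From now on $[x,y]=xyx^{-1}y^{-1}$ denotes the group commutator.

\begin{definition}
A group $\cG$ of unitaries on $\cH$ is admissible if it contains the unitaries of $\Ri(V)$, normalizes $\Ri(V)$, is stable under the $\alpha_\Lambda$, and $[x,y]\in\Ri(V)$ for all $x,y\in\cG$.
\end{definition}

The smallest example is the unitary group of $\Ri(V)$, used in \cite{BR}. The example of physical interest is the following. The Weyl operators $W^{\rm out}(f)$ of the outgoing photon field in $-V$ commute with $\Ri(V)$ \cite{Bu77}. Suppose that they generate $\Ri(V)'$, which says that only photons escape from $V$. Let $\cG$ consist of all unitaries $x$ with
$$
x\,W^{\rm out}(f)\,x^{-1}=e^{i\ell_x(f)}\,W^{\rm out}(f)
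$$
for some real linear functional $\ell_x$. These unitaries normalize $\Ri(V)'$, and $x\mapsto\ell_x$ is additive with kernel the unitary group of $\Ri(V)$. So $\cG$ is admissible. In what follows $\cG$ is any admissible group, and \eqref{add} is assumed.

\medskip\noindent
\textbf{Criterion:} A morphism $\sigma$ is \emph{localized} in the disc $D$ if
\begin{enumerate}
\item[(a)] $\sigma$ acts trivially on $\Al(D')$,
\item[(b)] $\sigma(\Al(D_1))''=\Ri(D_1)$ for every disc $D_1\supseteq D$.
\end{enumerate}
We write $\sigma\approx\tau$ if $\tau=\Ad g\circ\sigma$ for some $g\in\cG$, called an intertwiner from $\sigma$ to $\tau$. A \emph{simple charge} is an equivalence class which contains, for every disc, a morphism localized in that disc.

\medskip
Conditions (a) and (b) are those of \cite{BR}, stated for half-spaces. Only the equivalence relation is new. Since $\Ad g$ is an automorphism of $\Ri(V)$, all morphisms carrying a given simple charge have the same normal states. They therefore belong to a single charge class in the sense of \cite{BR}. All morphisms below are assumed to carry simple charges.

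Let $\cG(D)$ be the group of those $x\in\cG$ which commute with $\Ri(D')$ and normalize $\Ri(D_1)$ for all $D_1\supseteq D$. These groups increase with $D$ and transform covariantly. An intertwiner between two morphisms localized in $D$ lies in $\cG(D)$. Conversely, if $\sigma$ is localized in $D$ and $x\in\cG(D)$, then $\Ad x\circ\sigma$ is localized in $D$.

\begin{lemma}\label{scalar}
If $D_1,D_2$ are separated, $x\in\cG(D_1)$ and $y\in\cG(D_2)$, then $[x,y]$ is a multiple of the identity.
\end{lemma}

\begin{proof}
The algebra $\Ri(D_2')$ commutes with $y$, and it is normalized by $x$ because $D_1\subset D_2'$. So it commutes with $[x,y]$. The same holds for $\Ri(D_1')$. By \eqref{add}, $[x,y]$ lies in the centre of $\Ri(V)$.
\end{proof}

We next extend the morphisms, adapting the method of \cite{BF,BR}. Given $\sigma$ and any disc $D$, write $\sigma=\Ad g\circ\sigma_0$ with $\sigma_0$ localized in $D'$. The restriction $\sigma^D$ of $\Ad g$ to $\Ri(D)$ is the unique normal extension of $\sigma$ from $\Al(D)$. These extensions are compatible with inclusions of discs. If $\sigma$ is localized in $D$, then $\sigma^D$ is an automorphism of $\Ri(D)$, by (b).

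Let $\tau$ be localized in a disc $D_0$, which we regard as part of the data. For $A\in\Al(\cO)$ choose $D\supseteq D_0$ with $\overline\cO\subset\cW(D)$ and put
\begin{equation}\label{prod}
\sigma\bullet\tau\,(A)=\sigma^D(\tau(A)),\qquad\overline\tau(A)=(\tau^D)^{-1}(A).
\end{equation}
These expressions do not depend on $D$. They are unchanged when $D$ is enlarged, so we may take for $D'$ a small disc about a point of $D_0'$. The result is locally constant in that point, and $D_0'$ is connected. Thus \eqref{prod} defines morphisms. On $\Al(D)$, $D\supseteq D_0$, they agree with $\sigma^D\tau^D$ and $(\tau^D)^{-1}$. Hence $\overline\tau$ satisfies (a) and (b) for $D_0$, and so does $\sigma\bullet\tau$ if $\sigma$ is localized there too.

The morphisms cannot be applied to intertwiners, since these need not lie in $\Ri(V)$. The following lemma makes this unnecessary.

\begin{lemma}\label{commute}
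Let $\sigma_1,\dots,\sigma_m$ be localized in mutually separated discs $D_1,\dots,D_m$.
\begin{enumerate}
\item[(i)] $\sigma_i\bullet\sigma_j=\sigma_j\bullet\sigma_i$.
\item[(ii)] Any two intertwiners between members of this family commute up to a phase.
\item[(iii)] Let $g$ be an intertwiner from $\sigma_i$ to $\sigma_j$, and $h$ one from $\sigma_k$ to $\sigma_l$. Then $gh$ is an intertwiner from $\sigma_i\bullet\sigma_k$ to $\sigma_j\bullet\sigma_l$, and $g^{-1}$ is one from $\overline\sigma_i$ to $\overline\sigma_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\cO$, choose discs $E_i\subset D_i$ so small that $\overline\cO\subset\cW(E_i')$. Let $x_i\in\cG(D_i)$ be an intertwiner to $\sigma_i$ from a morphism localized in $E_i$. Then $\sigma_i^{E_i'}=\Ad x_i$. For $i\neq j$ we may take $D=E_i'$ in \eqref{prod}, which shows that $\sigma_i\bullet\sigma_j=\Ad x_ix_j$ on $\Al(\cO)$. So (i) follows from Lemma~\ref{scalar}.

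Let $D$ be any disc containing all the $D_i$. By (i), the $\sigma_i^D$ are commuting automorphisms of $\Ri(D)$. On this algebra $\Ad g=\sigma_j^D(\sigma_i^D)^{-1}$ and $\Ad h=\sigma_l^D(\sigma_k^D)^{-1}$. Every local algebra lies in some such $\Ri(D)$, so (iii) follows. Moreover $[g,h]\in\Ri(V)$ commutes with all these $\Ri(D)$, which proves (ii).
\end{proof}

\begin{proposition}\label{group}
The simple charges form an Abelian group $\Gamma$. Its addition is induced by $\bullet$ and its inverse by $\sigma\mapsto\overline\sigma$.
\end{proposition}

\begin{proof}
By \eqref{prod}, the class of a product is unchanged if its left factor is replaced by an equivalent one. Let $\tau\approx\tau'$ be localized in $D_0$, and choose $\sigma_1\approx\sigma$ localized in a disc separated from $D_0$. Then
$$
\sigma\bullet\tau\approx\sigma_1\bullet\tau=\tau\bullet\sigma_1\approx\tau'\bullet\sigma_1=\sigma_1\bullet\tau'\approx\sigma\bullet\tau' .
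$$
Any two discs contain smaller discs which lie in a common one. So the class of the product depends only on the classes of the factors. It is a simple charge, because both factors can be localized in any given disc. Commutativity follows from Lemma~\ref{commute}(i).

Any two equivalent localized morphisms can be joined by a chain of such morphisms in which consecutive discs are separated. By Lemma~\ref{commute}(iii) their conjugates are equivalent, so the conjugates also carry a simple charge. For morphisms localized in a common disc $D_0$, the group axioms can be checked on the algebras $\Ri(D)$, $D\supseteq D_0$, where they are those for automorphisms.
\end{proof}

\section{Statistics}

The phases in Lemma~\ref{scalar} need not equal $1$. They tend to $1$, however, when one of the two operators is boosted to infinity. This singles out a logarithm.

For distinct $p,q\in S^2$ let $\Lambda^{p,q}_t$ be the boosts acting by $z\mapsto e^{-t}z$ in a conformal coordinate with $p=0$, $q=\infty$. Let $D_1,D_2$ be separated, $p\in D_1$ and $q\in D_2$. Then $\Lambda^{p,q}_tD_1\subseteq D_1$ for $t\ge0$. So for $x\in\cG(D_1)$ and $y\in\cG(D_2)$ we have the phases
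$$
c(t)=[\alpha_{\Lambda^{p,q}_t}(x),y],\qquad t\ge0 .
$$

\begin{lemma}\label{log}
There is a unique continuous real function $l$ with $c=e^{il}$ and $l(t)\to0$ as $t\to\infty$. The number $\lambda(x,y)=l(0)$ does not depend on $p\in D_1$, $q\in D_2$. It is additive under products in each argument, vanishes if one argument is a phase, and satisfies
$$
[x,y]=e^{i\lambda(x,y)},\qquad\lambda(y,x)=-\lambda(x,y).
$$
\end{lemma}

\begin{proof}
By \eqref{rs} there are $A\in\Ri(D_1)$ and $B\in\Ri(D_2)$ with $\omega_0(xA)\neq0$ and $\omega_0(yB)\neq0$. Write $\alpha_t=\alpha_{\Lambda^{p,q}_t}$. The operator $\alpha_t(A)$ commutes with $y$ and $B$, and $\alpha_t(x)$ commutes with $B$. Hence
$$
\omega_0\big(\alpha_t(xA)\,yB\big)=c(t)\,\omega_0\big(yB\,\alpha_t(xA)\big).
$$
By \eqref{mix}, both expectation values tend to $\omega_0(xA)\,\omega_0(yB)$. So $c(t)\to1$, locally uniformly in $(p,q)$. As $c$ is jointly continuous in $(t,p,q)$, the function $l$ exists and $l(0)$ is continuous on $D_1\times D_2$. Its exponential is constant there, so $l(0)$ is constant.

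Scalar commutators are multiplicative in each argument, which gives additivity. Finally $c(t)=[\alpha_{-t}(y),x]^{-1}$ and $\Lambda^{p,q}_{-t}=\Lambda^{q,p}_t$, which gives antisymmetry.
\end{proof}

We shall apply this to charges placed at finitely many distinct points $z_i\in S^2$. Call two sets of points \emph{separated} if they lie in separated discs. A single point is always separated from the remaining ones. For two pairs consider the cross ratio
$$
\chi(a,a';b,b')=\frac{(a'-b)(a-b')}{(a-b)(a'-b')}\,.
$$
It is symmetric under exchange of the pairs, and it equals $a'/a$ for $b=0$, $b'=\infty$. Any finite subset of an open half-plane bounded by a line through $0$ is separated from $\{0,\infty\}$. So $\{a,a'\}$ and $\{b,b'\}$ are separated unless $\chi$ is a negative real number.

A \emph{realization} of a charge at the points $z_i$ consists of the following data:
\begin{itemize}
\item discs $D_i\ni z_i$, so small that the unions of the discs belonging to any two separated sets of points lie in separated discs;
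\item morphisms $\sigma_i$ localized in $D_i$ and carrying the charge;
\item intertwiners $g_{ij}$ from $\sigma_i$ to $\sigma_j$, with $g_{jk}g_{ij}=g_{ik}$ up to a phase.
\end{itemize}
When two charges are realized at different points, the discs are taken small with respect to all the points.

Let $X,Y$ be separated sets of points. Let $x$ be a product of intertwiners $g_{ij}$ and elements of the $\cG(D_i)$ with indices in $X$, and similarly $y$ for $Y$. Then $\lambda(x,y)$ is defined. Since we may take $p\in X$ and $q\in Y$, it does not depend on the separating discs. For the same reason it is unchanged if $X$ and $Y$ are enlarged, as long as they stay separated. For $x=g_{ij}$ the set $X=\{z_i,z_j\}$ is understood. Thus
\begin{equation}\label{tri}
\lambda(g_{ij},y)+\lambda(g_{jk},y)=\lambda(g_{ik},y)\quad\text{if $\{z_i,z_j,z_k\}$ is separated from $Y$.}
\end{equation}

Two realizations with the same discs are related, up to phases, by
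\begin{equation}\label{subst}
g_{ij}\to g'_{ij}=x_j\,g_{ij}\,x_i^{-1},\qquad x_i\in\cG(D_i).
\end{equation}
To see this, let $x_1$ be any intertwiner from $\sigma_1$ to $\sigma_1'$ and put $x_j=g'_{1j}x_1g_{j1}$. The substitution can be made one index at a time. Suppose that an expression in commutators and their logarithms is invariant under it. By shrinking the discs we see that the expression depends only on the charges and the points. It is locally constant in the points, because nearby points have realizations inside the same discs.

Now take four points not lying on a circle, so that their cross ratios are not real. Given a realization of $\gamma\in\Gamma$, put
\begin{equation}\label{eps}
\varepsilon=[g_{12},g_{13}]\;\exp\frac i2\Big(\lambda(g_{12},g_{34})+\lambda(g_{23},g_{14})+\lambda(g_{31},g_{24})\Big).
\end{equation}
This is a phase, by Lemma~\ref{commute}(ii). We abbreviate the sum as $\cyc\lambda(g_{12},g_{34})$, where the indices $1,2,3$ are permuted cyclically.

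\begin{proposition}\label{stat}
The number $\varepsilon=\varepsilon(\gamma)$ depends only on $\gamma$, and it equals $1$ or $-1$.
\end{proposition}

\begin{proof}
Let $e_{ij}=e_j-e_i\in\mathbb Z^4$. Any alternating biadditive form $\beta$ on the lattice spanned by the $e_{ij}$ satisfies
\begin{equation}\label{ident}
2\beta(e_{12},e_{13})+\cyc\beta(e_{12},e_{34})=0 .
\end{equation}
Indeed, with $u=e_{12}$, $v=e_{13}$, $w=e_{14}$ the sum is $\beta(u,w-v)+\beta(v-u,w)-\beta(v,w-u)=-2\beta(u,v)$. By Lemma~\ref{commute}(ii), the commutator of the $g_{ij}$ is such a form with values in the circle group. Hence $\varepsilon^2=1$.

We check invariance under \eqref{subst}. A substitution with $x\in\cG(D_4)$ leaves the commutator unchanged. It adds $\cyc\lambda(g_{12},x)$ to the sum, and this vanishes by \eqref{tri}. A substitution with $x\in\cG(D_3)$ multiplies the commutator by $e^{i\lambda(g_{12},x)}$. To the sum it adds
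$$
-\lambda(g_{12},x)+\lambda(x,g_{14})-\lambda(x,g_{24})=-2\lambda(g_{12},x),
$$
again by \eqref{tri}. The two changes cancel. Since $[g_{12},g_{13}]=[g_{23},g_{21}]$, the expression \eqref{eps} is cyclically symmetric in $1,2,3$. This settles the remaining two indices.

So $\varepsilon$ is a locally constant function of the points. The configurations form two connected components, distinguished by the sign of the imaginary part of the cross ratio. Exchanging $z_1$ and $z_2$ interchanges these components and inverts both factors in \eqref{eps}. As $\varepsilon=\varepsilon^{-1}$, the value is the same on both.
\end{proof}

We call $\gamma$ of Bose or Fermi type according as $\varepsilon(\gamma)=1$ or $-1$. To find the statistics of composite charges we must know how \eqref{tri} fails when three points wind around a pair. Let $\theta\in(-\pi,\pi)$ be the argument of $\chi$. It is defined whenever $\chi$ is not negative.

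\begin{proposition}\label{pairing}
There is an antisymmetric biadditive map $\nu:\Gamma\times\Gamma\to\mathbb Z$ with the following property. Let $\gamma$ be realized at $a_1,a_2,a_3$ with intertwiners $g_{ij}$, and $\gamma'$ at $b_1,b_2$ with intertwiner $h=h_{12}$. Then
\begin{equation}\label{nu}
\cyc\lambda(g_{12},h)=\nu(\gamma,\gamma')\,\cyc\theta(a_1,a_2;b_1,b_2)
\end{equation}
whenever the three angles are defined. Here only the points $a_i$ are permuted.
\end{proposition}

\begin{proof}
Call the left hand side $T$. It lies in $2\pi\mathbb Z$, because $g_{31}g_{23}g_{12}$ is a phase. A substitution \eqref{subst} at $a_i$ produces two terms which cancel. A substitution at $b_k$ adds $\pm\cyc\lambda(g_{12},x)$, which vanishes by \eqref{tri}. So $T$ is a locally constant function of the points.

In a coordinate with $b_1=0$, $b_2=\infty$, the sum of the angles is $2\pi$ times the winding number about $0$ of the plane triangle $a_1a_2a_3$. If this number is $0$, the $a_i$ lie in an open half-plane bounded by a line through $0$, and $T=0$ by \eqref{tri}. The configurations with winding number $1$ form a connected set. They are parametrized by a M\"obius transformation, the moduli $|a_i|$, and three angles in $(0,\pi)$ with sum $2\pi$. Define $2\pi\nu(\gamma,\gamma')$ as the value of $T$ on this set. Exchanging $a_1$ and $a_2$ gives \eqref{nu} for winding number $-1$.

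A sum of two charges can be realized by products of morphisms localized in separated discs inside each $D_i$. By Lemma~\ref{commute}, the products of the intertwiners then serve as intertwiners. So $\nu$ is additive in its first argument.

Finally, realize $\gamma$ at the cube roots of unity and $\gamma'$ at $0,\infty,-1$. Sum $\lambda(g_{ij},h_{kl})$ over the oriented sides of both triangles, and let $\Theta$ be the corresponding sum of angles, all of which are defined. Summing first over $ij$ gives $\nu(\gamma,\gamma')\,\Theta$. Since $\lambda$ is antisymmetric and $\theta$ is symmetric, summing first over $kl$ gives $-\nu(\gamma',\gamma)\,\Theta$. The side $(0,\infty)$ contributes $\pm2\pi$ to $\Theta$. The side $(\infty,-1)$ contributes nothing, as $-1$ lies outside the triangle of the roots. The same holds for $(-1,0)$, by the symmetry $z\mapsto1/z$. So $\Theta\ne0$. Thus $\nu$ is antisymmetric, and hence additive in its second argument too.
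\end{proof}

\begin{proposition}\label{quad}
$\varepsilon(\gamma+\gamma')=\varepsilon(\gamma)\,\varepsilon(\gamma')\,(-1)^{\nu(\gamma,\gamma')}$.
\end{proposition}

\begin{proof}
Fix $a_1,\dots,a_4$ not on a circle, with small discs $D_i$. Choose $b_i\in D_i$ such that no four of the eight points lie on a circle. Using smaller discs inside the $D_i$, realize $\gamma$ at the $a_i$ with intertwiners $g_{ij}$, and $\gamma'$ at the $b_i$ with intertwiners $h_{ij}$. By Lemma~\ref{commute}, the products $g_{ij}h_{ij}$ belong to a realization of $\gamma+\gamma'$ in the discs $D_i$. Put $L(ij;kl)=\lambda(g_{ij},h_{kl})$. Expanding \eqref{eps} gives
$$
\varepsilon(\gamma+\gamma')=\varepsilon(\gamma)\,\varepsilon(\gamma')\,e^{iS(L)/2},
$$
where
$$
S(L)=2\big(L(12;13)-L(13;12)\big)+\cyc\big(L(12;34)-L(34;12)\big).
$$
Let $\vartheta(ij;kl)=\theta(a_i,a_j;b_k,b_l)$ and $\nu=\nu(\gamma,\gamma')$. By \eqref{nu} and the antisymmetry of $\lambda$ and $\nu$, the function $L-\nu\vartheta$ sums to zero around every triangle, in either pair of indices. So it is a biadditive form in $e_{ij}$ and $e_{kl}$. Applying \eqref{ident} to its antisymmetrization yields $S(L)=\nu\,S(\vartheta)$.

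The phase $e^{i\nu S(\vartheta)/2}$ does not depend on the $b_i$, by Proposition~\ref{stat}. We evaluate it in the limit $b_i\to a_i$. The cyclic sum in $S(\vartheta)$ tends to $0$, by the symmetry of $\theta$. The other term contributes the $\nu$-th power of the phase of
$$
\frac{\chi(a_1,a_2;b_1,b_3)}{\chi(a_1,a_3;b_1,b_2)}=\frac{(a_2-b_1)(a_1-b_3)(a_3-b_2)}{(a_1-b_2)(a_3-b_1)(a_2-b_3)}\,,
$$
and this quotient tends to $-1$.
\end{proof}

It remains to compare $\varepsilon$ with the established notion of statistics.

\begin{proposition}\label{compare}
Assume hypercone duality, $\Al(\cC^c)'\cap\Ri(V)=\Ri(\cC)$. Every family of morphisms satisfying the criterion of \cite{BR} defines a simple charge $\gamma$. Its statistics parameter in the sense of \cite{BR} is $\varepsilon(\gamma)$, and $\nu(\gamma,\gamma')=0$ for all $\gamma'\in\Gamma$.
\end{proposition}

\begin{proof}
Given $D$, take a hypercone $\cC$ whose underlying Euclidean cone has its closure in the open half-space of $D$. For $D_1\supseteq D$, the algebra $\Al(D_1)$ is generated by the $\Al(\cC_1)$, where $\cC_1\supseteq\cC$ lies in the same way in the half-space of $D_1$. So the morphism of \cite{BR} localized in $\cC$ is localized in $D$, and the family defines a simple charge.

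Let $D_1,D_2$ be separated and let $x\in\cG(D_1)\cap\Ri(V)$. There is a hypercone $\cC$ with $\Al(\cC^c)\subset\Al(D_1')$ and $\Al(\cC)\subset\Al(D_2')$. By duality $x\in\Ri(D_2')$, so $x$ commutes with every $y\in\cG(D_2)$. The same applies to the boosted operators, hence $\lambda(x,y)=0$. Now $\gamma$ has realizations with intertwiners in $\Ri(V)$. Therefore $\nu(\gamma,\gamma')=0$ and $\varepsilon(\gamma)=[g_{12},g_{13}]$. The latter is the expression for the statistics parameter obtained in the proof of \cite[Prop.~4.8(b)]{BR}.
\end{proof}

We collect the results of the last two sections.

\begin{theorem}\label{main}
Assume \eqref{add} and let $\cG$ be an admissible group.
\begin{enumerate}
\item[(i)] The simple charges form an Abelian group $\Gamma$ under composition. In particular, each has a conjugate.
\item[(ii)] Each $\gamma\in\Gamma$ has an intrinsic statistics parameter $\varepsilon(\gamma)\in\{\pm1\}$, given by \eqref{eps}.
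\item[(iii)] There is an intrinsic antisymmetric biadditive form $\nu:\Gamma\times\Gamma\to\mathbb Z$, given by \eqref{nu}, such that
$$
\varepsilon(\gamma+\gamma')=\varepsilon(\gamma)\,\varepsilon(\gamma')\,(-1)^{\nu(\gamma,\gamma')} .
$$
In particular $\varepsilon(k\gamma)=\varepsilon(\gamma)^k$ for $k\in\mathbb Z$, and conjugate charges have the same statistics.
\item[(iv)] Given hypercone duality, the charges of \cite{BR} lie in the radical of $\nu$, and on them $\varepsilon$ is the usual statistics parameter.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} Neither $\varepsilon$ nor $\nu$ changes when $\cG$ is enlarged, since the same realizations can be used. Suppose that $\Gamma$ is generated by one electric charge together with charges of the kind in (iv), as one expects in Quantum Electrodynamics. Then $\nu=0$, and $\varepsilon$ is an element of order at most two of the compact dual group of $\Gamma$, just as for localizable charges.

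\section{Concluding remarks}

Restricting the observables to a light cone hides the distribution of electric flux from measurements. It does not give the observer the means to change that distribution. This is why states of different flux can be mutually normal while the automorphisms relating them are outer. We have seen that composition, conjugation and the Bose--Fermi alternative survive, provided the intertwiners act on the lost radiation in a commutative way.

Several questions remain open. We have not treated translations and positivity of the energy for the new charges. By Theorem~\ref{nogo}, the covariance condition of \cite{BR} cannot serve this purpose. For the same reason, the proposal made there to look for a sharp electron mass in the associated Poincar\'e representations cannot be carried out in that form. We have not established a connection between spin and statistics, and charges which are not simple are left aside. Finally, we expect $\nu$ to be the Dirac--Zwanziger pairing of electric and magnetic charges, but we have neither proved this nor constructed a model with $\nu\ne0$.

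\appendix
\section{Appendix}

Apart from the comparison with \cite{BR}, the results of Sects.~4 and 5 use only locality, Lorentz covariance, the factor property of $\Ri(V)$, and \eqref{rs}--\eqref{add}. They apply equally to nets indexed by the hyperbolic balls $\HO\subset\HY$. We construct such a net which obeys Gauss's law and has a simple electric charge of either statistics. It is kinematical: it describes photons and point charges on $\HY$, without a time evolution.

\subsection*{Photons and charges}

Identify $\HY$ conformally with the unit ball $\HB$ in $S^3=\mathbb R^3\cup\{\infty\}$. By conformal covariance \cite{Hi}, the free Maxwell field in $V$ is described by its time zero fields $E^0,B^0$ in $\HB$, which transform as two-forms. They generate a factor $\Ri_{\rm ph}$ on the Fock space $\cH_{\rm ph}$. The vacuum is cyclic for the fields in any ball, and it is the only Lorentz invariant vector. For each divergence free, square integrable field $d$ on $S^3$ there is a Weyl operator $T(d)$ which shifts $E^0$ by $d$. These operators satisfy $T(d)T(d')=T(d+d')$, commute with $B^0$, normalize $\Ri_{\rm ph}$ and transform covariantly. If $d$ has compact support in a ball or half-space, then $T(d)$ lies in the algebra of $B^0$ there.

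Let $\Fo$ be the Bose or Fermi Fock space over $L^2(\HB\times\{+,-\})$, with the hyperbolic volume, and let $\Fo_0$ be its neutral subspace. We regard a configuration of particles as a signed point measure $\xi$.

Fix a smooth unit charge distribution $\varrho$ with support outside $\overline\HB$. A \emph{gauge} is a measurable family of fields $J_x$, $x\in\HB$, with divergence $\delta_x-\varrho$, which differ from the corresponding Coulomb fields by square integrable ones. Put $J_\xi=\int J_x\,d\xi(x)$. In each gauge we define, on $\Fo\otimes\cH_{\rm ph}$,
$$
E=E^0+J_\xi,\qquad B=B^0 .
$$
Then ${\rm div}\,E=\xi$ in $\HB$, which is Gauss's law. Two gauges differ by divergence free fields $d_x$. We identify their Hilbert spaces by the unitary $T(d_\xi)$, which intertwines the fields $E$ and $B$.

A gauge is \emph{adapted} to a connected open set if $J_x-J_y$ has compact support in that set whenever $x,y$ lie in it. Such gauges are obtained by joining each point to a base point $x_0$ by a flux tube within the set. The string $J_{x_0}$ can be prescribed. This can be done simultaneously for nested sets, for disjoint sets, and for two overlapping balls.

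Let $\Al(\HO)$ be the von Neumann algebra generated, in a gauge adapted to $\HO$, by $E$ and $B$ in $\HO$ and by the charge conserving matter operators in $\HO$. The vacuum representation is its restriction to $\cH=\Fo_0\otimes\cH_{\rm ph}$, and $\Omega$ is the product of the Fock vacua.

\begin{lemma}
This defines a local, Lorentz covariant net satisfying \eqref{rs}--\eqref{add}. In a gauge adapted to $\HB$ one has $\Ri(V)=\mathcal B(\Fo_0)\otimes\Ri_{\rm ph}$. The unitaries of $\Ri(V)$ and the $T(d)$ generate an admissible group.
\end{lemma}

\begin{proof}
For two gauges adapted to $\HO$ and $x\in\HO$, we have $d_x=d_{x_0}+d'_x$ with $d_x'$ supported in $\HO$. The identification is thus a product of three unitaries. The first is built from the $d'_x$ and lies in $\Al(\HO)$. The second depends only on the total charge in $\HO$, and the third only on the particles outside $\HO$. The last two commute with the neutral matter operators in $\HO$. So $\Al(\HO)$ is independent of the adapted gauge. Isotony and locality are seen in a gauge adapted to both balls concerned. There, $E$ outside a ball depends on the particles inside only through their total charge.

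A Lorentz transformation maps adapted gauges to adapted gauges, after adding a fixed smooth field which restores $\varrho$. This field drops out for neutral configurations. We obtain a unitary representation on $\cH$ under which the net is covariant. It is measurable, hence continuous. As $\HY$ carries no finite invariant measure, an invariant vector contains no charged particles and is thus a multiple of $\Omega$. So \eqref{mix} follows from \cite{HM}.

Let $\mathsf U$ be $\HB$ or a half-space, and work in a gauge adapted to $\mathsf U$. Let $\mathfrak N$ be generated by the algebras of any family of balls with union $\mathsf U$. It contains the field $B$ in $\mathsf U$ and the functions of the configuration in $\mathsf U$. Hence it contains a unitary adapting the gauge to any one of these balls, and so it contains the neutral matter operators of each ball. By hopping between overlapping balls, these generate all neutral matter operators in $\mathsf U$.

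For $\mathsf U=\HB$ the algebra $\mathfrak N$ also contains the Weyl operators of $E^0=E-J_\xi$, so it equals $\mathcal B(\Fo_0)\otimes\Ri_{\rm ph}$. This proves the formula for $\Ri(V)$, the admissibility of the group, and \eqref{add}. For the half-space of $D$, the fields applied to $\Omega$ generate $\cH_{\rm ph}$. The matter operators then generate all vectors in $\cH$ without particles in the opposite half-space. The projection onto these vectors lies in $\Ri(D')$ and fixes $\Omega$, which proves \eqref{rs}.
\end{proof}

\subsection*{The electric charge}

Given $D$, choose a ball $\HO$ with closure in its half-space. Choose a gauge adapted to $\HO$ whose strings $J_x$, $x\in\HO$, vanish in the opposite half-space. Let $u$ be a unitary matter operator in $\HO$, in this gauge, which raises the charge by one. It exists because all charge subspaces are infinite dimensional. Put $\sigma=\Ad u^*$. By Gauss's law, the flux through large spheres in the state $\omega_0\circ\sigma$ is $1$.

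\begin{proposition}
The morphisms $\sigma$ carry a single simple charge $\gamma$. One has $\varepsilon(\gamma)=1$ for Bose matter and $\varepsilon(\gamma)=-1$ for Fermi matter.
\end{proposition}

\begin{proof}
Changing the strings of points outside $\HO$ does not affect $u$. So if $\HO_1$ is disjoint from $\HO$, we may assume the gauge adapted to $\HO_1$. Then $u$ commutes with $B$ and with the neutral matter operators in $\HO_1$. It changes the Weyl operators of $E$ by neutral matter operators in $\HO$, and it commutes with them where its strings vanish. This gives (a) of the criterion. It also shows that each local algebra commutes with some unitary of charge one. So the restriction to $\cH$ is faithful, and $\sigma$ is well defined in the vacuum representation.

If $\HO_1$ meets $\HO$, write $u=u'v$. Here $v\in\Al(\HO)$, and $u'$ is an operator of the same kind located in $\HO\cap\HO_1$, in a gauge adapted to both balls. It normalizes $\Al(\HO)$ and $\Al(\HO_1)$. In all cases $\sigma^{\pm1}(\Al(\HO_1))\subset\Al(\HO)\vee\Al(\HO_1)$. Since $\sigma$ is locally normal, this gives (b).

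For two choices $u_1,u_2$, an intertwiner is $g_{12}=u_2^*u_1$. In a gauge adapted to $\HB$, each $u_i$ is the product of some $T(d_i)$ and a unitary in $\mathcal B(\Fo)\otimes\Ri_{\rm ph}$. Hence $g_{12}$ lies in the admissible group.

Take four such operators in separated discs. They are matter operators in disjoint regions, dressed with mutually commuting shifts $T(d)$. So they commute for Bose matter and anticommute for Fermi matter, and $[g_{12},g_{13}]=\pm1$ accordingly. Each $g_{ij}$ is an even matter operator dressed in this way, and so are its Lorentz transforms. Such operators commute when their matter parts have disjoint supports. Thus all the logarithms in \eqref{eps} vanish.
\end{proof}

\end{document}
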